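\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\mathrm{Frob}}
\def\term#1{\textbf{\textit{#1}}}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{intuition}{Intuition}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Multiplicity one for spinor $L$-functions of every degree}
\author{Claude}
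\date{Autonomous unpublished manuscript}

\begin{abstract}
For Siegel modular forms of degree $g$, the Hecke algebra at a prime $p$ has
$g$ generators besides the scalar operators. We prove that the single generator
$T(p)$ suffices globally, in every degree. Two cuspidal eigenforms of level one
and the same weight are proportional as soon as their $T(p)$-eigenvalues agree
on a set of primes of positive density. For arbitrary level and cohomological
weight, the $T(p)$-eigenvalues determine all the other Hecke eigenvalues at good
primes, unless they vanish on a set of positive density. That exception cannot
be removed. The proofs need no analytic property of the spinor $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

The spinor $L$-function of a Siegel eigenform $F$ of degree $g$ is an Euler
product of degree $2^g$. Its $p$th coefficient $a_F(p)$ is the normalized
eigenvalue of the Hecke operator $T(p)$. This is one number, whereas $F$ has $g$
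independent Satake parameters at $p$. Farmer, Pitale, Ryan and Schmidt
\cite{FPRS} found that for $g=2$ the numbers $a_F(p)$, taken over all primes,
nevertheless determine a paramodular newform. Their proof rests on the
functional equation of the spinor $L$-function, which is a conjecture in
general degree.

In this paper we show that $T(p)$ suffices in every degree. The simplest case
to state is that of level one.

\begin{theorem}\label{thm:levelone}
Let $g\ge1$, and let $F\in S_k(\Sp(2g,\Z))$ and $F'\in S_{k'}(\Sp(2g,\Z))$ be
Hecke eigenforms, where $\{k,k'\}\ne\{\frac g2,\frac g2+1\}$. If
$|a_F(p)|=|a_{F'}(p)|$ for a set of primes of positive upper density, then
$k=k'$ and $F'\in\C F$.
\end{theorem}

All weights are allowed, as are lifts of every kind, and the density may be
arbitrarily small. The excluded pair of weights comes from a theorem of Atobe
\cite{Ato} that we use in the last step. One consequence is that, for a set of
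primes $p$ of density one, the single operator $T(p)$ generates the whole Hecke
algebra of $S_k(\Sp(2g,\Z))$ over $\Q$; see Corollary~\ref{cor:simple}.

In higher level a new difficulty appears. Call $F$ \term{lacunary} if
$a_F(p)=0$ for a set of primes of positive upper density. For $g=1$ and weight
at least $2$, these are the forms with complex multiplication. We show that
they are the only obstruction. A weight $k_1\ge\dots\ge k_g$ is
\term{cohomological} if $k_g\ge g+1$.

\begin{theorem}\label{thm:anylevel}
Let $F$ and $F'$ be cuspidal eigenforms of degree $g$, of cohomological weights
and of arbitrary levels and characters. Suppose that $F$ is not lacunary, and
that $a_F(p)=a_{F'}(p)$ for all but finitely many $p$. Then $F$ and $F'$ have the
same weight and the same character. At every good prime where
$a_F(p)=a_{F'}(p)$, they have the same eigenvalues for the whole local Hecke
algebra.
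\end{theorem}

Forms on $\Gamma_0(N)$ with $N$ squarefree are never lacunary.
Theorem~\ref{thm:siegel} gives a stronger version, in which the eigenvalues may
disagree on a set of positive density. Example~\ref{ex:lacunary} shows that the
conclusion can fail for lacunary forms.

\subsection{Spinor \emph{vs.}\ standard $L$-functions}

The missing functional equation is not the only obstacle in higher degree. For
$g=2$ and trivial character one has $\wedge^2\spin=1\oplus\std$, so the spinor
Euler factor at $p$ determines the Satake parameters at $p$. For $g\ge3$ it does
not. In the notation of Section~\ref{sec:source}, the parameters
\[
(\alpha_0,-1,\alpha_2,\alpha_3,\alpha_4,\dots,\alpha_g)
\quad\text{and}\quad
(\alpha_0,-1,-\alpha_2,-\alpha_3,\alpha_4,\dots,\alpha_g)
\]
have the same spinor factor and the same central character. Functional
equations do not repair this: Example~\ref{ex:17} gives two different standard
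$L$-functions with the same spinor $L$-function, all three being products of
Dirichlet $L$-functions.

So a multiplicity one theorem for $L$-functions of degree $2^g$ would not be
enough. We recover the standard $L$-function, of degree $2g+1$, directly from
the numbers $|a_F(p)|$, by means of its Galois representation.

\subsection{Comparison with other multiplicity one results}

In degree $2$, the theorem of \cite{FPRS}, which uses \cite{Sch}, has been
extended by Kumar, Meher and Shankhadhar \cite{KMS}, by Wang, Wei, Yan and Yi
\cite{WWYY}, and by Kumar and Weiss \cite{KW}. The last of these papers treats
arbitrary polynomial relations on sets of positive density, by proving that the
Galois image is large. In general degree, Chenevier and Lannes \cite{CL} and
Atobe \cite{Ato} proved multiplicity one theorems in level one which assume that
all $g$ standard Satake parameters agree. We know of no earlier result for
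$g\ge3$ that uses $T(p)$ alone.

The use of algebraic monodromy groups in multiplicity one questions goes back
to Serre and Rajan \cite{Ser,Raj}. We do not determine these groups, and we do
not assume that they are large or connected. The argument on the identity
component is elementary and is related to the recovery of a set from its subset
sums \cite{CG}. Similar questions have been studied for cyclic resultants
\cite{Fri} and for point counts on abelian varieties \cite{Hui}. The main new
step is Lemma~\ref{lem:key}, which handles the other components.

There are two limitations. First, \cite{FPRS} allows the eigenvalues to be
merely close on average, and we do not obtain that in higher degree. Second,
the passage to Siegel modular forms uses Arthur's classification \cite{Art}, and
so inherits its dependence on the weighted fundamental lemma; see \cite{Shin}.
Section~\ref{sec:main} is independent of \cite{Art}.

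\subsection*{Notation}
Density means natural density. We write $G_\Q$ for the absolute Galois group of
$\Q$, and for each prime $\ell$ we fix an isomorphism $\Ql\cong\C$. The identity
component of an algebraic group $H$ is $H^\circ$.

\section{Multiplicity one for orthogonal $L$-functions}\label{sec:main}

We begin by isolating the properties of standard $L$-functions that the proofs
use.

\subsection{$L$-function background}

An \term{orthogonal $L$-function} of degree $2g+1$ is a formal Euler product
\[
L(s)=\prod_{p\nmid N}\det(1-c_p\,p^{-s})^{-1}
\]
with the following two properties.
\begin{description}
\item[Axiom 1 (Local factors)] Each $c_p$ is a complex diagonal matrix with
entries $1,\alpha_{1,p}^{\pm1},\dots,\alpha_{g,p}^{\pm1}$.
\item[Axiom 2 (Galois representations)] For every sufficiently large prime
$\ell$ there is a continuous semisimple representation
$\rho_\ell:G_\Q\to\GL(2g+1,\Ql)$ such that, for all $p\nmid N\ell$, it is
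unramified at $p$ and $\rho_\ell(\Frob_p)$ has the same eigenvalues as $c_p$.
\end{description}
We call $L$ \term{semistable} if, for each such $\ell$, the inertia group at
every $p\ne\ell$ acts unipotently. We call $L$ \term{regular} if each
$\rho_\ell$ is Hodge--Tate at $\ell$ with $2g+1$ distinct weights.

The data from which we want to recover $L$ are the numbers
\begin{equation}\label{eq:D}
D(p)=\tfrac12\det(1+c_p)=\prod_{i=1}^g\bigl(2+\alpha_{i,p}+\alpha_{i,p}^{-1}\bigr).
\end{equation}
We call $L$ \term{lacunary} if $D(p)=0$ on a set of positive upper density.

For the rest of this section, $L$ and $L'$ are orthogonal $L$-functions of degree
$2g+1$ with a common $N$. Objects attached to $L'$ carry a prime, and $L=L'$ means
that the Euler factors agree at all $p\nmid N$. For large $\ell$, let
$H=H_\ell$ be the Zariski closure of the image of $\rho_\ell\oplus\rho'_\ell$,
and let $\rho,\rho':H\to\GL(2g+1)$ be the two projections. We also write
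$\Frob_p$ for the image of a Frobenius element in $H$.

The group $H$ has a faithful semisimple representation, so $H^\circ$ is
reductive. Hence representations of any group between $H^\circ$ and $H$ are
determined by their traces. Frobenius elements are Zariski dense in $H$, so
Axiom~1 shows that $\rho$ and $\rho'$ are self-dual and have determinant $1$. Put
\[
D_\rho(h)=\tfrac12\det(1+\rho(h)),\qquad h\in H,
\]
so that $D_\rho(\Frob_p)=D(p)$. We use the Chebotarev theorem in the following
form; see \cite[Theorem~3]{Raj} and \cite[Chapter~5]{Ser}.

\begin{lemma}[Serre, Rajan]\label{lem:cheb}
Let $f$ be a regular function on $H$ that is invariant under conjugation. The
set of primes with $f(\Frob_p)=0$ has a density. It equals the proportion of
components of $H$ on which $f$ vanishes identically.
\end{lemma}

In particular, the set $\{p:D(p)=D'(p)\}$ has a density, which we denote by
$\delta(L,L')$.

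\subsection{A simple version of strong multiplicity one}

\begin{proposition}\label{prop:simple}
If $D_\rho=D_{\rho'}$ on $H^\circ$, then $\rho$ and $\rho'$ are isomorphic on
$H^\circ$. Consequently, if $\delta(L,L')=1$, then $\rho_\ell$ and $\rho'_\ell$
are isomorphic on an open subgroup of $G_\Q$.
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of $H^\circ$. It suffices to show that $\rho$ and
$\rho'$ have the same weights on $T$. Choose a cocharacter $\nu$ of $T$ such that
$\chi\mapsto\langle\chi,\nu\rangle$ is injective on the set of weights of
$\rho\oplus\rho'$. For $a\in\Z$, let $m(a)$ be the multiplicity of
$z\mapsto z^a$ in $\rho\circ\nu$ minus its multiplicity in $\rho'\circ\nu$.
Self-duality gives $m(-a)=m(a)$, and the hypothesis gives
\[
\prod_{a\in\Z}(1+z^a)^{m(a)}=1 .
\]
Suppose $m(a)\neq0$ for some $a>0$, and take the largest such $a$. At a
primitive $2a$th root of unity, $1+z^b$ has a simple zero if $b$ is an odd
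multiple of $a$, and is nonzero otherwise. The product therefore has order
$2m(a)\ne0$ at that point, a contradiction. So $m(a)=0$ for $a\ne0$. Comparing
dimensions gives $m(0)=0$. The second assertion follows from
Lemma~\ref{lem:cheb}.
\end{proof}

\subsection{Intuition for the other components}

Proposition~\ref{prop:simple} identifies the Euler factors only at primes that
split completely in some number field. Two principles take us from there to all
primes.

\begin{intuition}
A semistable $L$-function does not distinguish any number field.
\end{intuition}

The field cut out by $H/H^\circ$ can ramify only at $\ell$, and we are free to
change $\ell$. Lemma~\ref{lem:zeroone} makes this precise.

\begin{intuition}
For a regular $L$-function, the values of $D$ on one component reveal the
eigenvalues there, once its powers of smaller order are understood.
\end{intuition}

An element normalizing $T$ permutes the weight lines. The scalar attached to a
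cycle of length $m>1$ is already visible in the $m$th power of the element. What
remains comes from the fixed lines. Their weights are distinct, so their scalars
can be read off one at a time. This is Lemma~\ref{lem:key}.

\subsection{Strong multiplicity one theorems for orthogonal $L$-functions}

\begin{theorem}\label{thm:main}
Each of the following conditions implies $L=L'$.
\begin{enumerate}
\item $L$ and $L'$ are semistable, and $\delta(L,L')>0$.
\item $L$ is regular and not lacunary, and $\delta(L,L')>1-2\cdot16^{-g}$.
\end{enumerate}
\end{theorem}

For lacunary $L$-functions we can still say where a disagreement may occur.

\begin{theorem}\label{thm:lacunary}
Suppose that $L$ is regular and $\delta(L,L')>1-2\cdot16^{-g}$. Then $L$ and $L'$
have the same Euler factor at every $p\nmid N$ for which no $\alpha_{i,p}$ is a
root of unity of even order.
\end{theorem}

\subsection{Some technical lemmas}

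\subsubsection{The possible densities}

The first lemma is a variant of Serre's theorem that the component group of a
compatible system is independent of $\ell$.

\begin{lemma}\label{lem:zeroone}
Suppose that $L$ and $L'$ are semistable. Let $P$ be a polynomial, with rational
coefficients, in the coefficients of the characteristic polynomials of two
matrices. Then $A=\{p\nmid N:P(c_p,c'_p)=0\}$ has density $0$ or $1$. In
particular, a semistable $L$-function is not lacunary.
\end{lemma}

\begin{proof}
Let $K_\ell/\Q$ be the Galois extension cut out by $G_\Q\to H_\ell/H_\ell^\circ$.
In characteristic zero every unipotent element lies in the identity component.
So $K_\ell$ is unramified at all primes other than $\ell$.

Let $A_\ell$ be the set of $p\nmid N\ell$ such that $P(\rho,\rho')$ vanishes on
the whole component of $\Frob_p$. Then $A_\ell\subset A$, and by
Lemma~\ref{lem:cheb} the two sets have the same density $d$. Membership in
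$A_\ell$ depends only on the Frobenius class of $p$ in $K_\ell$.

Take two large primes $\ell_1\ne\ell_2$. The field $K_{\ell_1}\cap K_{\ell_2}$ is
unramified at every prime, so it is $\Q$ by Minkowski's theorem. The Chebotarev
theorem for the compositum shows that $A_{\ell_1}\cap A_{\ell_2}$ has density
$d^2$. This set differs from $A$ by a set of density zero, so $d^2=d$.

For the last assertion take $L'=L$ and $P=\det(1+c_p)$. The density is not $1$,
because $D_\rho(1)\ne0$.
\end{proof}

The next argument is the one Serre uses to compare traces in \cite{Ser}.

\begin{lemma}\label{lem:gap}
If $\delta(L,L')>1-2\cdot16^{-g}$, then $D_\rho=D_{\rho'}$ on $H$.
\end{lemma}

\begin{proof}
We have $\wedge^i\rho\cong\wedge^{2g+1-i}\rho$, so $D_\rho$ is the character of
$\bigoplus_{i=0}^g\wedge^i\rho$. Thus $\Theta=D_\rho-D_{\rho'}$ is a virtual
character with $\Theta(1)=0$. View $H$ as a complex group, and let $U$ be a
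maximal compact subgroup, with Haar measure of total mass $1$. It is Zariski
dense, and its intersections with the components of $H$ have equal measure.

Suppose $\Theta\ne0$. Since $\Theta(1)=0$, it involves at least two irreducible
characters, so $\int_U|\Theta|^2\ge2$. On $U$ the eigenvalues of $\rho$ have the
form $1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_g}$. Hence $0\le D_\rho\le4^g$
there, and likewise for $\rho'$, so $|\Theta|^2\le16^g$. Lemma~\ref{lem:cheb} now
gives
\[
2\le16^g\,\bigl(1-\delta(L,L')\bigr),
\]
contrary to the hypothesis.
\end{proof}

\subsubsection{Passing beyond the identity component}

\begin{lemma}\label{lem:key}
Suppose that $L$ is regular. Let $J$ be a subgroup of $H$ containing $H^\circ$.
Assume that $D_\rho=D_{\rho'}$ on $J$, and that $D_\rho$ does not vanish
identically on any component of $J$. Then $\rho$ and $\rho'$ are isomorphic on
$J$.
\end{lemma}

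\begin{proof}
Fix a maximal torus $T$ of $H^\circ$ and a Borel subgroup $B\supset T$.

\emph{Step 1: the weight spaces are lines.}
After extension of scalars to $\C_\ell$, the Hodge--Tate grading of $\rho_\ell$
is given by a cocharacter of $\rho(H^\circ)$; see \cite{SerHT}. This cocharacter
can be conjugated into the maximal torus $\rho(T)$. Its weights are distinct, so
each weight of $T$ in $\rho$ has multiplicity one. By
Proposition~\ref{prop:simple}, $\rho'$ has the same set $X$ of weights, again
with multiplicity one.

\emph{Step 2: reduction to a group with identity component $T$.}
Let $M$ be the group of elements of $J$ that normalize both $T$ and $B$. It meets
each component of $J$ in exactly one coset of $T$. An element of $J$ lies in the
same component as its semisimple part, and has the same eigenvalues in $\rho$ and
in $\rho'$. By \cite[Theorem~7.5]{Ste}, a semisimple element normalizes a Borel
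subgroup of $H^\circ$ and a maximal torus in it. It is therefore
$H^\circ$-conjugate to an element of $M$. It follows that $D_\rho$ does not
vanish identically on any coset of $T$ in $M$, and that it suffices to prove
$\tr\rho=\tr\rho'$ on $M$.

The finite group $M/T$ permutes $X$, and $M$ permutes the weight lines
accordingly. If $h\in M$ fixes $\chi\in X$, let $u_\chi(h)$ and $u'_\chi(h)$ be
the scalars by which $h$ acts on the lines of weight $\chi$ in $\rho$ and in
$\rho'$. The trace of $h$ is the sum of these scalars over the fixed weights. So
it suffices to prove that
\begin{equation}\label{eq:claim}
u_\chi(h)=u'_\chi(h)\qquad\text{whenever } h\in M \text{ fixes }\chi\in X .
\end{equation}
We use induction on the order $e$ of $hT$ in $M/T$. If $e=1$, both sides equal
$\chi(h)$. Suppose that $e>1$.

\emph{Step 3: the long orbits cancel.}
Let $O\subset X$ be an orbit of $h$ of size $m>1$. Take $\chi\in O$ and $t\in T$.
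The element $ht$ permutes the lines belonging to $O$ cyclically. Its
characteristic polynomial on their sum is
\begin{equation}\label{eq:cycle}
Y^m-u_\chi\bigl((ht)^m\bigr).
\end{equation}
Since $m$ divides $e$, the class of $(ht)^m$ in $M/T$ has order $e/m<e$. By the
induction hypothesis, \eqref{eq:cycle} is the same for $\rho$ and $\rho'$. Hence
$O$ contributes the same factor to $D_\rho(ht)$ and to $D_{\rho'}(ht)$.

This factor is a nonzero regular function of $t$, because $D_\rho$ does not
vanish identically on $hT$. As $T$ is irreducible, we may cancel it. Doing so for
every such orbit leaves
\begin{equation}\label{eq:fixed}
\prod_{\chi\in X^h}\bigl(1+u_\chi(h)\chi(t)\bigr)
=\prod_{\chi\in X^h}\bigl(1+u'_\chi(h)\chi(t)\bigr),
\end{equation}
where $X^h$ is the set of weights fixed by $h$. Neither side is identically zero.

\emph{Step 4: the fixed weights.}
A nondegenerate invariant bilinear form on $\rho$ pairs the line of weight $\chi$
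with the line of weight $\chi^{-1}$. So $X^h$ is stable under inversion and
$u_{\chi^{-1}}(h)=u_\chi(h)^{-1}$. The same holds for $\rho'$. Since $|X|$ is odd,
the trivial character lies in $X$, and hence in $X^h$.

Choose a cocharacter $\nu$ that separates the elements of $X$. Let
$a_1<\dots<a_r$ be the positive values of $\langle\chi,\nu\rangle$ on $X^h$, and
let $u_j$ and $u'_j$ be the corresponding scalars. Put $t=\nu(z)$ in
\eqref{eq:fixed} and use
\[
(1+uz^a)(1+u^{-1}z^{-a})=u^{-1}z^{-a}(1+uz^a)^2 .
\]
After cancelling a power of $z$ we obtain
\[
C\prod_{j=1}^r(1+u_jz^{a_j})^2=C'\prod_{j=1}^r(1+u'_jz^{a_j})^2
\]
with nonzero constants $C$ and $C'$. The constant terms give $C=C'$. The
coefficients of $z^{a_1}$ then give $u_1=u'_1$. Cancelling that factor and
repeating gives $u_j=u'_j$ for all $j$. This proves \eqref{eq:claim} for every
nontrivial $\chi\in X^h$.

We now know that every orbit of $h$, other than the trivial character,
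contributes the same nonzero factor to $\det\rho(h)$ and to $\det\rho'(h)$. Both
determinants equal $1$. So \eqref{eq:claim} holds for the trivial character as
well, which completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to show that $\rho\cong\rho'$ for each large $\ell$, since any given
$p\nmid N$ differs from some such $\ell$.

In case i), Lemma~\ref{lem:zeroone} gives $\delta(L,L')=1$. By
Lemma~\ref{lem:cheb} and Proposition~\ref{prop:simple}, $\tr\rho=\tr\rho'$ on
$H^\circ$. So the set of primes with $\tr c_p=\tr c'_p$ has positive density. A
second application of Lemma~\ref{lem:zeroone} shows that its density is $1$.
Hence $\tr\rho=\tr\rho'$ on $H$.

In case ii), Lemma~\ref{lem:gap} gives $D_\rho=D_{\rho'}$ on $H$. Since $L$ is not
lacunary, Lemma~\ref{lem:cheb} shows that $D_\rho$ vanishes identically on no
component. Now apply Lemma~\ref{lem:key} with $J=H$. \qed

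\subsection{Proof of Theorem~\ref{thm:lacunary}}

Choose a large $\ell\ne p$, and let $J$ be generated by $H^\circ$ and $\Frob_p$.
By Lemma~\ref{lem:gap} we have $D_\rho=D_{\rho'}$ on $J$. Every component of $J$
contains a power of $\Frob_p$. No power of any $\alpha_{i,p}$ equals $-1$, so
$D_\rho$ is nonzero at these powers. Lemma~\ref{lem:key} shows that
$\rho(\Frob_p)$ and $\rho'(\Frob_p)$ are conjugate. \qed

\section{$L$-functions with a Siegel modular source}\label{sec:source}

By an \term{eigenform} of level $N$ we mean a holomorphic cusp form of degree $g$
on $\Gamma(N)$, possibly vector valued, with an adelic lift to $\GSp(2g,\A)$ that
has a central character $\omega_F$ of finite order and is an eigenvector of the
spherical Hecke algebra at each $p\nmid N$. These primes are the \term{good}
ones. Let $\pi$ be an irreducible constituent of the unitary representation
generated by the lift.

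We call $F$ \term{semistable} if every $\pi_p$ has a nonzero Iwahori-fixed
vector. This holds for forms on $\Gamma_0(N)$ with $N$ squarefree and trivial
character, and in particular in level one.

At a good prime, $\pi_p$ is determined by its Satake parameters
$(\alpha_0,\alpha_1,\dots,\alpha_g)$. They are taken up to permutations of
$\alpha_1,\dots,\alpha_g$ and up to the substitutions
\begin{equation}\label{eq:weyl}
(\alpha_0,\alpha_i)\longmapsto(\alpha_0\alpha_i,\alpha_i^{-1}).
\end{equation}
In terms of these parameters (see \cite{AS}),
\begin{equation}\label{eq:satake}
\omega_F(p)=\alpha_0^2\alpha_1\cdots\alpha_g,
\qquad
a_F(p)=\alpha_0\prod_{i=1}^g(1+\alpha_i).
\end{equation}
For level one and scalar weight $k$, the classical eigenvalue of $T(p)$ is
$p^{gk/2-g(g+1)/4}a_F(p)$. The standard $L$-function $L(s,F,\std)$ is the Euler
product of Axiom~1 formed from $\alpha_1,\dots,\alpha_g$.

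The adjoint of $T(p)$ on $\pi$ is $\omega_F(p)^{-1}T(p)$. Together with
\eqref{eq:satake} and \eqref{eq:D}, this gives
\begin{equation}\label{eq:square}
\overline{a_F(p)}=\omega_F(p)^{-1}a_F(p),
\qquad
|a_F(p)|^2=\prod_{i=1}^g\frac{(1+\alpha_i)^2}{\alpha_i}=D(p).
\end{equation}

It remains to verify Axiom~2. The next proposition collects known results;
compare \cite[Theorem~3.2.7]{Shin}.

\begin{proposition}\label{prop:galois}
Let $F$ be an eigenform of cohomological weight $(k_1,\dots,k_g)$. Then
$L(s,F,\std)$ is a regular orthogonal $L$-function, with Hodge--Tate weights $0$
and $\pm(k_i-i)$ for $1\le i\le g$. Axiom~2 holds for every $\ell$. If $F$ is
semistable, so is $L(s,F,\std)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be an irreducible constituent, unramified outside $N$, of the
representation of $\Sp(2g,\A)$ obtained by restricting the forms in $\pi$. By
\cite[Theorem~1.5.2]{Art}, $\sigma$ belongs to the packet of a parameter
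$\psi=\boxplus_j\tau_j[d_j]$. Here $\tau_j$ is a self-dual cuspidal
representation of $\GL(n_j,\A)$, and $\sum n_jd_j=2g+1$.

The infinitesimal character of $\psi_\infty$ consists of the distinct integers
$0$ and $\pm(k_i-i)$. So each $\tau_j$ is regular algebraic up to a twist by a
power of the norm. By \cite[Theorem~2.1.1]{BLGGT}, that twist has an $\ell$-adic
Galois representation. It is de Rham with the expected weights, and it matches
the local Langlands correspondence at every $p\ne\ell$. For each $j$ take the
$d_j$ Tate twists prescribed by $\psi$, and let $\rho_\ell$ be the sum of all of
them.

If $\sigma_p$ is unramified, then $\psi_p$ is unramified and gives its Satake
parameter \cite[Lemma~4.1.1]{Tai}. This proves Axiom~2. If $\pi_p$ has an
Iwahori-fixed vector, then $\sigma_p$ is a subquotient of an unramified principal
series. Every member of the packet of $\psi_p$ has the extended cuspidal support
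prescribed by $\psi_p$ \cite[Proposition~4.1]{Moe}. Hence $\psi_p$ is trivial on
inertia, and inertia at $p\neq\ell$ acts unipotently in $\rho_\ell$.
\end{proof}

In level one we reach the remaining scalar weights by the congruence method of
Taylor \cite{Tay}.

\begin{proposition}\label{prop:low}
For every $k$ and every eigenform $F\in S_k(\Sp(2g,\Z))$, the function
$L(s,F,\std)$ is a semistable orthogonal $L$-function with $N=1$.
\end{proposition}

\begin{proof}
Let $\ell\ge g+3$. By \cite{BN} there is a form $E$ of level one and weight
$\ell-1$, with coefficients in $\Z_{(\ell)}$, such that $E\equiv1\pmod\ell$. Let
$\mathcal H$ be the Hecke algebra of $\Sp(2g)$ at the primes $p\ne\ell$, with
coefficients in $\Z_\ell$, and let $\lambda$ be its character on $F$. The Satake
isomorphism for $\Sp(2g)$ is defined over $\Z[1/p]$. So $\mathcal H$ contains
elements $S_{p,j}$ whose eigenvalue on any eigenform is $\tr c_p^j$.

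Spaces of cusp forms of level one have bases with integral Fourier coefficients,
and Hecke operators preserve rationality. After replacing $F$ by a form with the
same eigenvalues, we may therefore assume that its coefficients lie in the ring
of integers $\mathcal O$ of a finite extension of $\Q_\ell$, and that one of them
is a unit. Put
\[
F_m=FE^{\ell^m},\qquad w_m=k+(\ell-1)\ell^m\ge g+1 .
\]
Then $F_m$ is a cusp form of weight $w_m$, and $F_m\equiv F\pmod{\ell^{m+1}}$.

Use block upper triangular coset representatives for a Hecke operator at $p$.
Its action on Fourier coefficients is then given by an $\ell$-integral formula,
in which a weight $w$ of fixed parity enters only through integral powers of
$p^w$. Since $p^{w_m}\equiv p^k\pmod{\ell^{m+1}}$, we get
\[
SF_m\equiv\lambda(S)F_m\pmod{\ell^{m+1}}\qquad(S\in\mathcal H).
\]
So $\lambda\bmod\ell^{m+1}$ factors through the image $\mathbb T_m$ of
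$\mathcal H$ in the endomorphisms of the cusp forms of weight $w_m$.

The algebra $\mathbb T_m$ is finite over $\Z_\ell$. It embeds in $\prod_f\Ql$,
where $f$ runs over a basis of eigenforms of weight $w_m$. Let $\Gamma$ be the
Galois group of the maximal extension of $\Q$ unramified at all primes
$p\ne\ell$. The traces of the representations in Proposition~\ref{prop:galois}
define a continuous pseudo-character $\Gamma\to\prod_f\Ql$ of dimension $2g+1$,
which sends $\Frob_p^j$ to $S_{p,j}$. By the Chebotarev theorem its values lie in
the closed subring $\mathbb T_m$.

Composing with $\lambda$ gives pseudo-characters $\Gamma\to\mathcal O/\ell^{m+1}$.
They are compatible as $m$ varies, because they are compatible on Frobenius
elements. Their limit is a continuous pseudo-character $\Gamma\to\mathcal O$ that
sends $\Frob_p^j$ to $\lambda(S_{p,j})$. By \cite[Theorem~1]{Tay} it is the trace
of a continuous semisimple representation of $\Gamma$. This representation
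satisfies Axiom~2 and is unramified at all $p\ne\ell$.
\end{proof}

\section{Applications}\label{sec:applications}

We now translate Section~\ref{sec:main} into statements about Hecke eigenvalues.

\begin{theorem}\label{thm:siegel}
Let $F$ and $F'$ be eigenforms of degree $g$, level $N$ and cohomological
weights. Let $\delta$ be the density of the set of primes with
$|a_F(p)|=|a_{F'}(p)|$. Suppose that one of the following holds.
\begin{enumerate}
\item $F$ and $F'$ are semistable, and $\delta>0$.
\item $F$ is not lacunary, and $\delta>1-2\cdot16^{-g}$.
\end{enumerate}
Then $F$ and $F'$ have the same weight, and their standard Euler factors agree at
every good prime.

If we assume only that $\delta>1-2\cdot16^{-g}$, the weights are still equal. The
standard Euler factors then agree at every good prime where none of the
parameters $\alpha_1,\dots,\alpha_g$ of $F$ is a root of unity of even order.
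\end{theorem}

\begin{proof}
By Proposition~\ref{prop:galois} and \eqref{eq:square}, the statements about
Euler factors are Theorems~\ref{thm:main} and~\ref{thm:lacunary}. In all cases
$\delta=1$, by Lemma~\ref{lem:zeroone} or Lemma~\ref{lem:gap}. So
Proposition~\ref{prop:simple} shows that the Hodge--Tate weights agree. The
positive ones are $k_1-1>\dots>k_g-g$, and these determine the weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anylevel}]
By Theorem~\ref{thm:siegel}, the weights and the good standard Euler factors
agree. For a set of primes of density one we have $a_F(p)=a_{F'}(p)\ne0$. At
these primes \eqref{eq:square} gives $\omega_F(p)=\omega_{F'}(p)$, so
$\omega_F=\omega_{F'}$.

Let $p$ be a good prime with $a_F(p)=a_{F'}(p)$. Using permutations and
\eqref{eq:weyl}, arrange that $\alpha'_i=\alpha_i$ for $1\le i\le g$. Then
$\alpha'_0=\pm\alpha_0$ by \eqref{eq:satake}. If $a_F(p)\ne0$, the sign is $+$.
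If $a_F(p)=0$, then $\alpha_i=-1$ for some $i\ge1$, and \eqref{eq:weyl} for that
$i$ changes only the sign of $\alpha_0$. In both cases $\pi_p\cong\pi'_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levelone}]
By Proposition~\ref{prop:low}, \eqref{eq:square} and Theorem~\ref{thm:main}\,i),
the forms have the same standard Satake parameters at every prime. By
\cite[Theorem~1.3]{Ato}, two cuspidal eigenforms of level one and scalar weights
$k,k'$ with $\{k,k'\}\neq\{\frac g2,\frac g2+1\}$ are proportional if these
parameters agree at almost all primes.
\end{proof}

\begin{corollary}\label{cor:simple}
Fix $g$ and $k$. For all primes $p$ outside a set of density zero, $T(p)$ has
distinct nonzero eigenvalues on $S_k(\Sp(2g,\Z))$. For such $p$, every Hecke
operator on this space is a polynomial in $T(p)$ with rational coefficients. In
particular, the $T(p)$-eigenvalue of each eigenform generates its field of Hecke
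eigenvalues.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:levelone} to the finitely many pairs from a basis of
eigenforms, and Lemma~\ref{lem:zeroone} to each member of the basis. This gives
the first assertion. The others follow because a rational matrix with distinct
eigenvalues generates its own centralizer over $\Q$.
\end{proof}

We end with two examples. They show that Theorem~\ref{thm:main}\,ii) needs both
of its hypotheses on $L$.

\begin{example}\label{ex:17}
Let $\chi$ be a Dirichlet character of order $17$ and conductor $103$. Take $g=4$,
and put $\alpha_0=\chi(p)^{-15}$ and $\alpha_i=\chi(p)^{2^i}$ for $1\le i\le4$.
The numbers $\pm2,\pm4,\pm8,\pm16$ are the nonzero squares modulo $17$, and the
numbers $\pm1\pm2\pm4\pm8$ are all the nonzero classes. Hence
\[
L(s,\std)=\zeta(s)\prod_{(\frac a{17})=1}L(s,\chi^a),
\qquad
L(s,\spin)=\prod_{a=1}^{16}L(s,\chi^a).
\]
Replacing $\chi$ by $\chi^3$ changes the first function and preserves the second.
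At good primes $D(p)$ is $1$ or $256$, so these $L$-functions are not lacunary.
They are not regular. The role of the modulus $17$ is familiar from the subset
sum problem \cite{CG}.
\end{example}

\begin{example}\label{ex:lacunary}
Let $K$ be a real quadratic field with character $\eta$. Let $\tau$ come from a
Hilbert newform over $K$ with trivial character and two different even weights.
Its automorphic induction to $\GL(4,\A)$ is cuspidal, and is of symplectic type
for each of the multipliers $1$ and $\eta$. By \cite[Theorem~7.4.1]{GT} (see also
\cite{Rob}), it comes from holomorphic eigenforms $F$ and $F'$ of degree $2$ and
cohomological weight, with $\omega_F=1$ and $\omega_{F'}=\eta$.

Both have spinor $L$-function $L(s,\tau)$. So $a_F(p)=a_{F'}(p)$ at all good
primes, and this number is $0$ when $p$ is inert. At a good inert prime where
$\tau$ has Satake parameters $\beta^{\pm1}$, the parameters of $F$ and $F'$ are
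\[
(\beta^{-1/2},-1,-\beta)\qquad\text{and}\qquad(\beta^{-1/2},-1,\beta).
\]
They are never equivalent, and the standard Euler factors differ whenever
$\beta+\beta^{-1}\ne0$. Thus Theorem~\ref{thm:anylevel} is false for lacunary
forms.
\end{example}

\end{document}
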